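\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\im}{\mathrm{im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The higher homology of embedding sheaves on spherical buildings}
\author{Claude}
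\date{Autonomous unpublished manuscript}

\begin{abstract}
A projective embedding of a Lie geometry of rank $n$ defines a sheaf on the underlying building, in the sense of Ronan and Smith. For the adjoint embeddings of the long-root geometries of linear and orthogonal type over a field $\FF$, the homology of this sheaf in degree $0$ hosts the universal cover, which is known to be an extension of the Lie algebra by $\Omega^1_\FF$. We show that this is the first case of a formula for the higher homology. In type $A_n$, over every field, the homology in degree $i$ is the topological Hochschild homology group $\THH_{i+1}(\FF)$ for all $0<i<n-1$. Thus it is $\Omega^{i+1}_\FF$ in characteristic $0$, and it has period $2$ over a finite field. For orthogonal and symplectic buildings in characteristic different from $2$ we obtain an eigenspace of an involution of the same group, for $0<i<n-2$. Over algebraic extensions of $\QQ$, in contrast, we prove a Solomon--Tits theorem with coefficients: for every semisimple group, split or not, and every rational module, the fixed-point sheaf resolves the module. No other field has this property for all Weyl embeddings.
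\end{abstract}

\maketitle

\section{The objects we shall work with}

We first say what sheaves on a building are, which of them interest us, and which invariants of a field will appear in their homology.

\subsection{Sheaves and embeddings}

Let $\Delta$ be a spherical building of rank $n\geq 2$, viewed as a simplicial complex of dimension $n-1$. Following Ronan and Smith \cite{RS}, a \emph{sheaf} $\cF$ on $\Delta$ assigns a vector space $\cF_\sigma$ to every non-empty simplex $\sigma$, with compatible maps $\cF_\sigma\to\cF_\tau$ for the faces $\tau$ of $\sigma$. The spaces $C_i=\bigoplus_{\dim\sigma=i}\cF_\sigma$ form a chain complex, whose homology is written $H_i(\Delta,\cF)$.

Usually the $\cF_\sigma$ are subspaces of one space $M$ and the maps are inclusions. We then say that $\cF$ \emph{resolves} $M$ if the sequence
\begin{equation}\label{aug}
C_{n-1}\longrightarrow C_{n-2}\longrightarrow\cdots\longrightarrow C_0\longrightarrow M\longrightarrow 0
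\end{equation}
is exact. The Solomon--Tits theorem says that constant sheaves have this property.

There are two main sources of sheaves. If $e$ embeds a Lie geometry $\Delta_J$ in $\mathrm{PG}(M)$, the \emph{sheaf of $e$} assigns to $\sigma$ the span of the images of the points incident with $\sigma$. If $\Delta$ is the building of a semisimple group and $M$ is a module for that group, the \emph{fixed-point sheaf} assigns to $\sigma$ the space of vectors fixed by the unipotent radical of the stabilizer of $\sigma$. For a Weyl embedding in characteristic $0$ the two sheaves coincide.

\subsection{The adjoint sheaves of the classical buildings}\label{adj}

Let $V$ be a finite-dimensional vector space over a field $\FF$. Below, a simplex is a chain $\sigma=(U_0\subset\dots\subset U_k)$ of subspaces of $V$.

\subsubsection{The linear case}
Let $\dim V=n+1$ and let $\Delta$ be the building of the proper non-zero subspaces of $V$. The sheaf of the adjoint embedding of the point-hyperplane geometry $A_{n,\{1,n\}}(\FF)$ is
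\[\cF_\sigma=(V/U_k)^*\otimes U_0\ \subseteq\ \fg=\mathfrak{sl}(V).\]

\subsubsection{The polar cases}
Let $\mathrm{char}(\FF)\neq2$ and let $\beta$ be a non-degenerate symmetric or alternating form on $V$, of Witt index $n$. Let $\Delta$ be the flag complex of the non-zero totally isotropic subspaces. (For a hyperbolic quadric this is a subdivision of the building of type $D_n$, which does not affect homology.)

If $\beta$ is symmetric, the line-grassmannian is embedded in $\fg=\wedge^2V$. This includes the adjoint embeddings of $B_{n,2}(\FF)$ and $D_{n,2}(\FF)$. The sheaf is
\[\cF_\sigma=\begin{cases}\wedge^2U_0&\text{if }\dim U_0\geq2,\\ U_0\wedge U_1&\text{if }\dim U_0=1\text{ and }k\geq1,\\ U_0\wedge U_0^\perp&\text{if }\dim U_0=1\text{ and }k=0.\end{cases}\]
If $\beta$ is alternating, the veronesean adjoint embedding of $C_{n,1}(\FF)$ in $\fg=S^2V$ has the sheaf $\cF_\sigma=S^2U_0$. In all three cases we call $\cF$ the \emph{adjoint sheaf}.

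\begin{remark}\label{H0}
In the linear case, and in the orthogonal case with $n\geq 3$, the embeddings induced on the shadows of the simplices are relatively universal. Hence $H_0(\Delta,\cF)$ hosts the universal cover of the adjoint embedding, as constructed by Ronan \cite{R}. Our proofs do not use this fact.
\end{remark}

\subsection{Differentials and topological Hochschild homology}\label{THH}

Let $\Omega^k_\FF$ be the $k$-th exterior power of the space of absolute K\"ahler differentials of $\FF$. The dual of $\Omega^1_\FF$ is the space of derivations of $\FF$.

Let $\bV$ be the category of finite-dimensional $\FF$-spaces. All functors on $\bV$ take values in $\FF$-spaces, and they need not be additive. Put $I(E)=E$ and $D(E)=E^*$, and
\[\THH_k(\FF):=\Tor^{\bV}_k(D,I).\]
This is the Mac Lane homology of $\FF$, which equals its topological Hochschild homology by Pirashvili and Waldhausen \cite{PW}. Its values are known. Linearizing $\bV$ gives a natural map from $\THH_k(\FF)$ to the Hochschild homology $HH_k(\FF)=\Omega_\FF^k$. This map is bijective if $k\leq1$ or $\mathrm{char}(\FF)=0$ (see \cite[Chp. 13]{Lo}). In characteristic $p>0$ we have
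\begin{equation}\label{Bok}
\THH_k(\FF)\cong\Omega^k_\FF\oplus\Omega^{k-2}_\FF\oplus\Omega^{k-4}_\FF\oplus\cdots.
\end{equation}
For $\FF_p$ this is B\"okstedt's periodicity theorem. Hesselholt \cite[Theorem B]{He} proved it for smooth $\FF_p$-algebras, and $\FF$ is a directed union of such algebras.

We shall also need an involution. Let $B(E_1,E_2)$ be the space with basis the set of bilinear forms on $E_1\times E_2$, modulo the basis vector of the zero form. For fixed $E_1$ it is a projective functor of $E_2$, whose tensor product with $I$ over $\bV$ is $E_1^*$. Therefore
\[\THH_k(\FF)=\Tor_k^{\bV\times\bV}(B,I\boxtimes I),\qquad\text{where }(I\boxtimes I)(E_1,E_2)=E_1\otimes E_2.\]
Interchanging $E_1$ and $E_2$ defines an involution $\iota$ of $\THH_k(\FF)$. We write $\THH^-_k(\FF)$ for its $(-1)$-eigenspace.

\section{The problem and our answers to it}

The adjoint embedding of a long-root geometry need not be universal. Smith and V\"olklein \cite{SV} discovered this for $A_{2,\{1,2\}}(\FF)$, and V\"olklein \cite{V} obtained universality over fields without derivations. The universal cover was determined by Cardinali, Giuzzi and Pasini \cite{CGP} for $A_{n,\{1,n\}}(\FF)$, and by Pasini \cite{P} for $B_{n,2}(\FF)$ and $D_{n,2}(\FF)$. In each case it is an extension of $\fg$ by $\Omega^1_\FF$. Both proofs rest on the computation of a first cohomology group of the Chevalley group.

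By Remark \ref{H0}, these results describe the failure of \eqref{aug} to be exact at $C_0$. It is natural to ask about the whole complex. Exactness of \eqref{aug} means that the building supplies generators for $M$, the relations among them, the relations among the relations, and so on up to its dimension. This is how Lusztig \cite{Lu} treated the natural module of $\mathrm{GL}_{n+1}(q)$ in his construction of the discrete series. Dupont \cite{Du} did the same for the exterior powers of that sheaf (see also \cite{MZ}). Orlik and Schraen \cite{OS} proved an exactness theorem of similar shape for locally analytic functions on split $p$-adic groups. There the topology of the field excludes abstract derivations.

Our first theorem determines all the homology of the adjoint sheaf of type $A_n$ below the top degree.

\begin{theorem}\label{mainA}
Let $\FF$ be any field, let $n\geq2$ and let $\cF$ be the adjoint sheaf of $A_{n,\{1,n\}}(\FF)$. The kernel of $H_0(\Delta,\cF)\to\fg$ is $\THH_1(\FF)=\Omega^1_\FF$, and
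\[H_i(\Delta,\cF)\cong\THH_{i+1}(\FF)\qquad\text{for }1\leq i\leq n-2.\]
In particular, in this range $H_i(\Delta,\cF)\cong\Omega_\FF^{i+1}$ if $\mathrm{char}(\FF)=0$. If $\FF$ is finite, then $H_i(\Delta,\cF)$ is $1$-dimensional for odd $i$ and zero for even $i$.
\end{theorem}

So the B\"okstedt classes can be found in finite projective spaces, although the adjoint embedding is universal over finite fields. The polar spaces detect one part of the same groups.

\begin{theorem}\label{mainB}
Let $\mathrm{char}(\FF)\neq2$ and let $\cF$ be the adjoint sheaf of a non-degenerate symmetric or alternating form of Witt index $n\geq3$. The kernel of $H_0(\Delta,\cF)\to\fg$ is $\THH_1^-(\FF)=\Omega^1_\FF$, and
\[H_i(\Delta,\cF)\cong\THH^-_{i+1}(\FF)\qquad\text{for }1\leq i\leq n-3.\]
If $\mathrm{char}(\FF)=0$, this is $\Omega_\FF^{i+1}$ for even $i$ and zero for odd $i$.
\end{theorem}

The assertions on $H_0$ recover the kernels found in \cite{CGP} and, outside characteristic $2$, in \cite{P}. Our contribution lies in the positive degrees.

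The groups $\THH_k(\FF)$ with $k>0$ all vanish precisely when $\FF$ is algebraic over $\QQ$. Over those fields nothing obstructs exactness, whatever the group and the module.

\begin{theorem}\label{mainQ}
Let $\FF$ be an algebraic extension of $\QQ$, let $G$ be a connected semisimple $\FF$-group of $\FF$-rank $n\geq2$, and let $M$ be a finite-dimensional rational $G$-module defined over $\FF$. Then the fixed-point sheaf on the building of $G$ over $\FF$ resolves $M$.
\end{theorem}

\begin{corollary}
A field $\FF$ is algebraic over $\QQ$ if and only if, for every Lie geometry of a split Chevalley group of rank at least $2$ over $\FF$, the sheaf of the Weyl embedding resolves the Weyl module.
\end{corollary}
\begin{proof}
One implication is contained in Theorem \ref{mainQ}. Conversely, Theorem \ref{mainA} with $n=3$ gives $\THH_1(\FF)=\THH_2(\FF)=0$. By \eqref{Bok} the characteristic is $0$, and then $\Omega_\FF^1=0$ forces $\FF$ to be algebraic over $\QQ$.
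\end{proof}

The bound $n-3$ in Theorem \ref{mainB} cannot be raised in general. For the Klein quadric, in characteristic $0$, Theorem \ref{mainA} gives $H_1=\Omega^2_\FF$, while $\THH_2^-(\FF)=0$. Over general fields we leave open the degree $n-2$ for polar spaces, polar spaces in characteristic $2$, and the exceptional types.

Section \ref{tools} collects the tools for Theorems \ref{mainA} and \ref{mainB}, which are proved in Sections \ref{secA} and \ref{secB}. Theorem \ref{mainQ} is proved in Section \ref{secQ} by an independent method, based on the residual finiteness of modules over nilpotent groups.

\section{Functors, subspaces and hyperplanes}\label{tools}

We call a complex \emph{$m$-connective} if its homology vanishes in all degrees less than $m$.

For $W\in\bV$ let $h_W=\FF[\Hom(-,W)]$. This contravariant functor is projective, and $h_W\otimes_\bV A=A(W)$ for every covariant functor $A$. We fix a resolution $R\to I$ whose terms are direct sums of functors $\FF[\Hom(E,-)]$. For a contravariant functor $X$ we put
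\[[X]:=X\otimes_\bV R.\]
Each term of $[X]$ is a direct sum of values of $X$, so $[X]$ is exact in $X$. Its homology is $\Tor^\bV_*(X,I)$. Thus $[D]$ computes $\THH_*(\FF)$, and $[h_W]=R(W)$ is a resolution of $W$.

\subsection{Two vanishing lemmas}

The first lemma is due to Pirashvili. The second is an instance of Scorichenko's vanishing criterion (see Djament \cite{Dj}). Both proofs are short, so we include them.

\begin{lemma}\label{Pir}
If $X(0)=Y(0)=0$, then $[X\otimes Y]$ is acyclic.
\end{lemma}
\begin{proof}
Write $h_W=h_0\oplus\bar h_W$. Both $X$ and $Y$ have resolutions by direct sums of functors $\bar h_W$. The functor $\bar h_W\otimes\bar h_{W'}$ is a summand of $h_{W\oplus W'}$, hence projective. Its tensor product with $I$ is zero, because the summands $\bar h_W$ and $\bar h_{W'}$ already account for $W\oplus W'$.
\end{proof}

Let $\Psi(E)=\bigoplus_{K}K^*$, where $K$ runs over all subspaces of $E$. A linear map $u:E'\to E$ acts by $(K,\psi)\mapsto(u^{-1}K,\psi u)$.

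\begin{lemma}\label{Sco}
The complex $[\Psi]$ is acyclic.
\end{lemma}
\begin{proof}
For a contravariant functor $X$ put $X^{(2)}(E)=X(E\oplus E)$. Let $i_1,i_2,\delta:E\to E\oplus E$ be the two inclusions and the diagonal, and put
\[c_X=X(i_1)+X(i_2)-X(\delta):X^{(2)}\to X.\]
We have $h_W^{(2)}=h_{W\oplus W}$, and $c_{h_W}\otimes_\bV I$ sends $(w,w')$ to $w+w'-(w+w')=0$. Resolving $X$ by sums of functors $h_W$, we see that $c_X$ induces zero on $\Tor_*(-,I)$.

Call $X$ \emph{split} if $c_X$ has a section which is natural for injective linear maps. Suppose that $X$ is split. Then so is $X^{(2)}$, because $c_{X^{(2)}}$ at $E$ differs from $c_X$ at $E\oplus E$ only by the interchange of the two middle summands of $E^4$. The section of $c_X$ gives a retraction $r$ of $X^{(2)}$ onto $X'=\ker c_X$, natural for injective maps. Since $i_1,i_2,\delta$ are injective, we have $c_{X'}r^{(2)}=rc_{X^{(2)}}$. So, if $s$ is the section of $c_{X^{(2)}}$, the restriction of $r^{(2)}s$ to $X'$ shows that $X'$ is split.

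The exact sequence $0\to X'\to X^{(2)}\to X\to0$ embeds $\Tor_k(X,I)$ in $\Tor_{k-1}(X',I)$. By induction on $k$, all split functors have vanishing $\Tor_k(-,I)$.

Finally $\Psi$ is split, with the section $(K,\psi)\mapsto(K\oplus0,\psi)$. Indeed, the preimages of $K\oplus 0$ under $i_1,i_2,\delta$ are $K,0,0$.
\end{proof}

\subsection{Posets of subspaces}

Let $\cS$ be a set of subspaces of $V$, closed under taking subspaces. For a contravariant functor $Y$ and a covariant functor $A$ on the poset $\cS$, the groups $\Tor^\cS_*(Y,A)$ are computed by the bar complex, whose term in degree $k$ is
\begin{equation}\label{bar}
\bigoplus_{U_0\subsetneq\dots\subsetneq U_k}Y(U_k)\otimes A(U_0).
\end{equation}
The restriction of $\FF[\Hom(E,-)]$ to $\cS$ is a direct sum of representable functors, one for each $f:E\to V$ with $\im f\in\cS$. So $R$ restricts to a projective resolution of $I$ on $\cS$. Hence $\Tor_*^\cS(Y,I)$ is also computed by
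\[T(\cS;Y):=Y\otimes_\cS R=[\widehat Y],\qquad\text{where}\quad\widehat Y(E)=\bigoplus_{f:E\to V,\ \im f\in\cS}Y(\im f).\]
Pulling linear forms back along $f$ defines a map $\widehat D\to D$, and thus a \emph{trace map} $T(\cS;D)\to[D]$.

The next lemma is a form of the induction on hyperplanes used in \cite{Lu}. Let $\phi$ be a non-zero linear form on $V$, with kernel $H$, and put $A=\phi^{-1}(1)$. Let $\cS_H$ be the set of members of $\cS$ contained in $H$, and let $\cO=\cS\setminus\cS_H$. Let $C(A;Y)$ be the complex $\bigoplus_\tau Y(\langle\tau\rangle)$ with the simplicial differential. Here $\tau$ runs over the finite non-empty subsets of $A$ whose span lies in $\cS$, and it is placed in degree $|\tau|-1$.

\begin{lemma}\label{hyp}
The complex $T(\cS;Y)/T(\cS_H;Y)$ has the same homology as $C(A;Y)$. If $Y$ is the constant functor $\FF$, this is the homology of the poset $\cO$.
\end{lemma}
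\begin{proof}
The form $\phi$ identifies the functor $U\mapsto U/(U\cap H)$ with the functor equal to $\FF$ on $\cO$ and to $0$ elsewhere. One projective resolution of it is $U\mapsto R(U)/R(U\cap H)$. Another sends $U$ to the chain complex of the full simplex with vertex set $A\cap U$. Tensor both with $Y$. The last claim follows from \eqref{bar}.
\end{proof}

\begin{lemma}\label{sky}
Let $Y$ be a complex of contravariant functors on $\cS$, in non-negative degrees. If $Y(X)$ is $(m-\dim X)$-connective for every $X\in\cS$, then $T(\cS;Y)$ is $(m-1)$-connective.
\end{lemma}
\begin{proof}
Let $\delta_X$ be the functor equal to $\FF$ at $X$ and to $0$ elsewhere. Filtering $Y$ by the dimension of $X$, we obtain a finite filtration of $T(\cS;Y)$ whose quotients are sums of complexes $Y(X)\otimes T(\cS;\delta_X)$. So it suffices to show that $T(\cS;\delta_X)$ is $(\dim X-1)$-connective. For this we may assume $X=V\neq0$. Then $T(\cS_H;\delta_X)=0$, and $C(A;\delta_X)$ involves only subsets $\tau$ which span $X$. These have $|\tau|\geq\dim X$.
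\end{proof}

The complex $C(A;D)=\bigoplus_\tau\langle\tau\rangle^*$ makes sense for any family $A$ of vectors, repetitions and zeros being allowed. We treat it by deletion and contraction, as Everitt and Turner \cite{ET} do for sheaves on arrangement lattices.

\begin{lemma}\label{matroid}
If the span of $A$ has dimension $d$, then $C(A;D)$ is $(d-1)$-connective.
\end{lemma}
\begin{proof}
We may assume that $A$ is finite and argue by induction on $|A|$. If $A$ is independent, then $C(A;D)$ is the direct sum over $a\in A$ of the shifted augmented chain complexes of the simplices on $A\setminus\{a\}$. It is acyclic for $d\geq2$, and for $d\leq 1$ there is nothing to prove. If some member of $A$ is zero, adjoining it to $\tau$ gives a contracting homotopy.

Otherwise choose a non-zero $b\in A$ in the span of $A'=A\setminus\{b\}$. The subcomplex $C(A';D)$ is $(d-1)$-connective. The quotient is $\bigoplus_{\tau\subseteq A'}\langle\tau,b\rangle^*$, with $\tau$ in degree $|\tau|$. It maps onto the acyclic complex $\bigoplus_{\tau\subseteq A'}\langle b\rangle^*$. The kernel is $C(A'';D)$ shifted up by one, where $A''$ is the family $A'$ taken modulo $b$. Since $A''$ spans a space of dimension $d-1$, this kernel is $(d-1)$-connective as well.
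\end{proof}

\section{The adjoint sheaf of the geometry $A_{n,\{1,n\}}(\FF)$}\label{secA}

Let $\cS(V)$ be the poset of all subspaces of $V$. Put $T(V)=T(\cS(V);D)$ and let $T_k(V)$ be its $k$-th homology group.

\subsection{The trace map}

\begin{proposition}\label{trace}
The cone of the trace map $T(V)\to[D]$ is $(\dim V)$-connective. Equivalently, $T_k(V)\to\THH_k(\FF)$ is bijective for $k\leq\dim V-2$ and surjective for $k=\dim V-1$.
\end{proposition}
\begin{proof}
Let $\bM$ be the subcategory of injective maps in $\bV$. Then $V\mapsto T(V)$ is a complex of functors on $\bM$. We first show that its homology stabilizes, and then we identify the stable value.

By Lemmas \ref{hyp} and \ref{matroid}, the quotient $T(V)/T(H)$ is $(\dim H)$-connective for every hyperplane $H$ of $V$. So every injection $V\to V'$ induces a map $T_k(V)\to T_k(V')$ which is bijective for $k\leq\dim V-2$ and surjective for $k=\dim V-1$. Put $T_k(\infty)=\varinjlim_m T_k(\FF^m)$.

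An automorphism of $\FF^m$, extended by the identity, acts trivially on $T_k(\FF^m\oplus\FF^{k+1})$, because $T_k(\FF^{k+1})$ maps onto this space. Hence the map $T_k(V)\to T_k(\infty)$ does not depend on the injection $V\to\FF^m$ used to define it. We obtain a morphism from $T_k$ to the constant functor $T_k(\infty)$, whose kernel and cokernel vanish on spaces of large dimension.

A functor $A$ on $\bM$ which vanishes in dimensions $\geq m$ has $H_*(\bM;A)=0$. Indeed, the natural inclusion $V\to V\oplus\FF^m$ shows that the identity of $H_*(\bM;A)$ factors through the homology of the zero functor $A(-\oplus\FF^m)$. As $\bM$ has an initial object, we conclude that
\begin{equation}\label{HM}
H_0(\bM;T_k)=T_k(\infty),\qquad H_a(\bM;T_k)=0\quad(a>0).
\end{equation}

Now sort the maps $f:E\to V$ by their kernels:
\[\widehat D(E)=\bigoplus_{K\subseteq E}\FF[\bM(E/K,V)]\otimes(E/K)^*.\]
This shows that $T$ is a complex of projective functors on $\bM$. Its colimit is $[\Phi]$, where $\Phi(E)=\bigoplus_{K}(E/K)^*$. By \eqref{HM} the hyperhomology spectral sequence collapses, and it gives $T_k(\infty)\cong H_k[\Phi]$.

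The trace map factors through the map $\Phi\to D$ which adds up the components. It remains to prove that $[\Phi]\to[D]$ is a quasi-isomorphism. Let $\Sigma(E)$ be the space with basis the set of subspaces of $E$, a contravariant functor by taking preimages. There is an exact sequence
\[0\longrightarrow\Phi\longrightarrow\Sigma\otimes D\longrightarrow\Psi\longrightarrow0.\]
By Lemma \ref{Sco}, the map $[\Phi]\to[\Sigma\otimes D]$ is a quasi-isomorphism. The kernel of the augmentation $\Sigma\to\FF$ vanishes at $0$, so $[\Sigma\otimes D]\to[D]$ is a quasi-isomorphism by Lemma \ref{Pir}.
\end{proof}

\subsection{Proof of Theorem \ref{mainA}}

Let $Y(U)=(V/U)^*$ for $U\in\cS(V)$. In the bar complex \eqref{bar} of the pair $(Y,I)$, the chains with $U_0=0$ or $U_k=V$ contribute nothing. Hence $H_i(\Delta,\cF)=\Tor_i^{\cS(V)}(Y,I)$.

Consider the exact sequence $0\to Y\to V^*\to D\to0$. Its middle term is a constant functor, which is projective because $V$ is the largest element of $\cS(V)$. Therefore $H_i(\Delta,\cF)\cong T_{i+1}(V)$ for $i\geq1$, and the kernel of $H_0(\Delta,\cF)\to V^*\otimes V$ is $T_1(V)$. As $\dim V=n+1$, Proposition \ref{trace} applies whenever $i+1\leq n-1$. \qed

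\section{The adjoint sheaves of the polar spaces}\label{secB}

In this section $\mathrm{char}(\FF)\neq2$, and $\beta$ and $n$ are as in Subsection \ref{adj}. We write $\cP$ for the poset of totally isotropic subspaces of $V$, including $0$.

\subsection{The natural module}

For a space $W$ with a possibly degenerate form, let $Z_W\subseteq h_W$ be spanned by the maps with totally isotropic image, and put $L(W)=[h_W/Z_W]$. We have $[Z_V]=T(\cP;\FF)$. Thus $L(V)$ has the homology of the augmented complex \eqref{aug} of the sheaf $\sigma\mapsto U_0$, with $V$ placed in degree $0$.

If $W=W'\oplus X$ and $X$ lies in the radical of $W$, then $h_W/Z_W=h_X\otimes(h_{W'}/Z_{W'})$. By Lemma \ref{Pir},
\begin{equation}\label{rad}
L(W')\longrightarrow L(W)\quad\text{is a quasi-isomorphism.}
\end{equation}

\begin{lemma}\label{nat}
For every $X\in\cP$, the complex $L(X^\perp)$ is $(n-\dim X)$-connective.
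\end{lemma}
\begin{proof}
By \eqref{rad}, it suffices to show that $L(V)$ is $n$-connective for every non-degenerate space $V$ of Witt index $n\geq1$. Write $V=V'\perp\langle x,y\rangle$, where $x,y$ is a hyperbolic pair.

Let $\cO$ be the poset of the members of $\cP$ not contained in $x^\perp$. It is non-empty. For $n\geq2$ it is the open hemisphere complex with pole $\langle x\rangle$ in the thick building of $V$, subdivided in type $D_n$. By Schulz \cite[Theorem B]{Sc}, such a complex is spherical of the dimension of the building, provided the pole lies in no proper join factor. This proviso holds here, so $\widetilde H_j(\cO)=0$ for $j<n-1$.

By Lemma \ref{hyp}, the $k$-th homology group of $L(V)/L(x^\perp)$ is $\widetilde H_{k-1}(\cO;\FF)$. Together with \eqref{rad}, this shows that $H_kL(V')\to H_kL(V)$ is onto for $k<n$. Hence, for $k<n$, every isometry of a hyperbolic plane of $V$, extended by the identity, acts trivially on $H_kL(V)$.

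The isometry $-1$ is a product of such isometries. This is clear in the alternating case. In the symmetric case $-1$ is a product of reflections, and every non-singular vector lies in a hyperbolic plane by Witt's theorem. On the other hand, $-1$ fixes all simplices and acts as $-1$ on the coefficients. Since $\mathrm{char}(\FF)\neq2$, we get $H_kL(V)=0$.
\end{proof}

\subsection{The tensor square}

The use of the functor of bilinear forms in what follows is in the spirit of the work of Djament and Vespa \cite{DV} on the stable homology of the classical groups.

For a functor $Z$ of two contravariant variables put $[[Z]]=Z\otimes_{\bV\times\bV}(R\boxtimes R)$. So $[[B]]$ computes $\THH_*(\FF)$. Let $P(E_1,E_2)$ be the space with basis the set of pairs of linear maps $f_j:E_j\to V$, and write $X_j=\im f_j$. We define subfunctors $Z\subseteq Z'\subseteq Z''\subseteq P$, spanned by the pairs which satisfy the following conditions:
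\[Z:\ X_1+X_2\in\cP;\qquad Z':\ X_1\in\cP\text{ and }X_2\subseteq X_1^\perp;\qquad Z'':\ X_1\in\cP.\]
Sending $(f_1,f_2)$ to the form $\beta(f_1(\cdot),f_2(\cdot))$ defines a map $t:P/Z'\to B$.

\begin{proposition}\label{square}
The map $H_k[[P/Z]]\to\THH_k(\FF)$ induced by $t$ is bijective for $k\leq n-2$.
\end{proposition}
\begin{proof}
The third of the maps
\[[[P/Z]]\longrightarrow[[P/Z']]\longleftarrow[[Z''/Z']]\longrightarrow[[B]]\]
is the composite of the second with $t$. So it suffices to show that each of the three is bijective on $H_k$ for $k\leq n-2$. In each case we first tensor with $R$ in the second variable.

\emph{The first map.} The summand of $Z'/Z$ which belongs to a given $f_1$ with image $X$ is $h_{X^\perp}/Z_{X^\perp}$. Hence $[[Z'/Z]]=T(\cP;Y)$ with $Y(X)=L(X^\perp)$. This complex is $(n-1)$-connective by Lemmas \ref{nat} and \ref{sky}.

\emph{The second map.} Its cokernel is $[[P/Z'']]=L(V)\otimes R(V)$, which is $n$-connective by Lemma \ref{nat}.

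\emph{The third map.} The summand of $Z''/Z'$ which belongs to $f_1$ is $h_V/h_{X^\perp}$. Tensoring it with $R$ gives a resolution of $V/X^\perp=X^*$, and $t$ induces the pull-back $X^*\to E_1^*$. So the third map is equivalent to the trace map $T(\cP;D)\to[D]$.

For $W\in\cP$ let $Q(W)$ be the cone of $T(W)\to[D]$. It is $(\dim W)$-connective by Proposition \ref{trace}. Moreover $Q$ is a complex of projective covariant functors on $\cP$, and its colimit is the cone of $T(\cP;D)\to[D]$. That cone is therefore quasi-isomorphic to the bar complex $\bigoplus_{W_0\subsetneq\dots\subsetneq W_j}Q(W_0)$.

Filter the bar complex by $\dim W_0$. The quotients are sums of complexes $Q(W)\otimes C_W$, where $C_W$ is the augmented chain complex of the building of $W^\perp/W$, with the empty simplex in degree $0$. By the Solomon--Tits theorem, $C_W$ is $(n-\dim W)$-connective. Hence the cone is $n$-connective.
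\end{proof}

\begin{lemma}\label{sign}
If $k\leq1$ or $\mathrm{char}(\FF)=0$, then $\iota$ acts on $\THH_k(\FF)$ as $(-1)^k$.
\end{lemma}
\begin{proof}
Restrict $B$ and $I\boxtimes I$ to the automorphism group $\FF^*\times\FF^*$ of the object $(\FF,\FF)$. This group is transitive on the non-zero bilinear forms. The stabilizer is $\{(a,a^{-1})\}$, and it acts trivially on $\FF\otimes\FF$. Shapiro's lemma thus gives a map $H_k(\FF^*,\FF)\to\THH_k(\FF)$, which carries the automorphism induced by $a\mapsto a^{-1}$ to $\iota$.

Under our hypotheses $H_k(\FF^*,\FF)=\FF\otimes_\ZZ\wedge^k_\ZZ\FF^*$, on which inversion acts as $(-1)^k$. The map to $\THH_k(\FF)=HH_k(\FF)=\Omega^k_\FF$ is induced by the ring homomorphism $\ZZ[\FF^*]\to\FF$. It is onto, since the forms $d\log a_1\wedge\dots\wedge d\log a_k$ span $\Omega_\FF^k$.
\end{proof}

\subsection{Proof of Theorem \ref{mainB}}

The complex $U\mapsto R(U)\otimes R(U)$ is a projective resolution of $U\mapsto U\otimes U$ on $\cP$, and its colimit is $[[Z]]$. So $[[Z]]$ computes the homology of the sheaf $\mathcal T_\sigma=U_0\otimes U_0$, while $[[P]]$ resolves $V\otimes V$. By Proposition \ref{square}, the kernel of $H_0(\Delta,\mathcal T)\to V\otimes V$ is $\THH_1(\FF)$, and
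\[H_i(\Delta,\mathcal T)\cong\THH_{i+1}(\FF)\qquad(1\leq i\leq n-3).\]

The interchange of the two variables preserves $P$ and $Z$, and it induces the interchange of the two factors of $\mathcal T$. If $\beta$ is symmetric, $t$ carries it to $\iota$. If $\beta$ is alternating, $t$ carries it to $-\iota$, because replacing each form by its negative induces $-1$ on $B(E_1,-)\otimes_\bV I=E_1^*$. Passing to eigenspaces and using Lemma \ref{sign}, we obtain the conclusions of the theorem for the sheaf $S^2U_0$ in the alternating case, and for the sheaf $\cF'_\sigma=\wedge^2U_0$ in the symmetric case.

It remains to compare $\cF'$ with $\cF$ in the symmetric case. The quotient $\cF/\cF'$ is supported on the chains which begin with a point $x$. Its value is $x\otimes(x^\perp/x)$ on the vertex $x$, and $x\otimes(U_1/x)$ on a longer chain. So its homology is that of $\bigoplus_xx\otimes L(x^\perp/x)$, which is $(n-1)$-connective by Lemma \ref{nat}. Hence $H_i(\Delta,\cF')\cong H_i(\Delta,\cF)$ for $i\leq n-3$. \qed

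\section{Proof of Theorem \ref{mainQ}}\label{secQ}

The notation of this section is independent of that of Sections \ref{tools}--\ref{secB}. The facts (N1)--(N5) on nilpotent groups are stated in Appendix \ref{nil}.

The plan is as follows. A given cycle is defined over a finitely generated nilpotent group, and we test whether it is a boundary against the finite modules of such a group. In characteristic $\ell$ the problem separates into an $\ell$-part and a part prime to $\ell$. The module $M$ appears only in the first, which is controlled by Kostant's theorem. The second has constant coefficients and is controlled by geometry.

\subsection{Reductions and notation}

The group $G$, the module $M$ and a maximal split torus are defined over a number field, over which we may assume the torus to be split. The complex \eqref{aug} is the direct limit of the corresponding complexes over the finite extensions of that field inside $\FF$. So we may assume that $\FF$ is a number field. Weil restriction changes neither the building nor the sheaf. Henceforth $\FF=\QQ$.

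Fix two opposite minimal parabolic subgroups $P^+$ and $P^-$, and let $\Pi$ be the set of simple relative roots, so that $|\Pi|=n$. Let $N$ be the group of rational points of the unipotent radical of $P^-$, and $\fn$ its Lie algebra. For $J\subseteq\Pi$ let $P^+_J\supseteq P^+$ be the standard parabolic subgroup whose Levi subgroup has simple roots $J$. Put $N_J=N\cap P^+_J$, with Lie algebra $\fn_J$. Let $M_J$ be the fixed space in $M$ of the unipotent radical of $P^+_J$. In particular $M_\Pi=M$.

A \emph{cube} is a covariant functor $A$ on the poset of subsets of $\Pi$. For $K\subseteq\Pi$, let $\Tot_KA$ be the usual total complex of the $A_J$ with $J\subseteq K$, where $A_J$ has degree $|K\setminus J|$. For a subgroup $\Gamma\leq N$ and a $\Gamma$-invariant subgroup $L\leq M$, put $\Gamma_J=\Gamma\cap N_J$, $L_J=L\cap M_J$ and
\[C_K(\Gamma,L)=\Tot_K\big(\ZZ[\Gamma_K]\otimes_{\Gamma_J}L_J\big),\qquad C_K(\Gamma)=\Tot_K\big(\ZZ[\Gamma_K/\Gamma_J]\big).\]

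For a chamber $c$, let $\Delta^0(c)$ be the subcomplex formed by the chambers opposite $c$ and their faces. The group $N$ is regular on the chambers opposite $P^-$. So $C_\Pi(N,M)$ is the augmented chain complex of our sheaf on $\Delta^0(P^-)$, with $M$ in degree $0$.

The chambers are the rational points of the irreducible variety $G/P^+$. They are Zariski dense in it, and opposition is an open condition. Hence every finite subcomplex of $\Delta$ lies in some $\Delta^0(c)$. As $G(\QQ)$ is transitive on chambers, \emph{it suffices to prove that $C_\Pi(N,M)$ is $n$-connective}.

\subsection{Three lemmas}

The first lemma concerns constant coefficients. For the classical buildings Abramenko \cite{Ab} proved much more, including the case of large finite fields.

\begin{lemma}\label{opp}
For every $K\subseteq\Pi$, the complex $C_K(N)$ is $|K|$-connective.
\end{lemma}
\begin{proof}
Passing to a Levi subgroup, we may take $K=\Pi$, where now any $n\geq1$ is allowed. We must show that every reduced cycle $z$ of $\Delta^0(c)$ of dimension less than $n-1$ is a boundary. Let $d_1,\dots,d_m$ be chambers opposite $c$ whose faces support $z$.

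Fix $d=d_j$. Let $U$ be the unipotent radical of its stabilizer, and $\Sigma$ the apartment through $d$ and $c$. The map $u\mapsto uc$ identifies $U$ with an open subset of $G/P^+$, and the apartment through $d$ and $uc$ is $u\Sigma$. For a chamber $b$ of $\Sigma$, the condition that $ub$ be opposite $c$ is open in $u$. It can also be satisfied. Indeed, each panel of a chamber opposite $c$ lies in exactly one chamber not opposite $c$. By thickness we can therefore follow a gallery of any type from $d$ inside $\Delta^0(c)$, and $U(\QQ)$ is transitive on the chambers at a given Weyl distance from $d$.

Intersecting finitely many non-empty open sets, we find a chamber $e$ opposite all the $d_j$ such that the apartments through $e$ and $d_j$ all lie in $\Delta^0(c)$. Their union contains every minimal gallery from $e$ to any of its chambers. Adjoin the chambers of this union in order of distance from $e$, as in the proof of the Solomon--Tits theorem \cite[Theorem 4.73]{AB}. Each is attached along a non-empty union of its panels. So the union has no reduced homology below dimension $n-1$, and $z$ bounds in it.
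\end{proof}

\begin{lemma}\label{kos}
Let $\Gamma$ be a lattice in $N$, and $L$ a $\Gamma$-invariant full $\ZZ$-lattice in $M$. For almost all primes $\ell$, the hyperhomology $H_k(\Gamma_K;C_K(\Gamma,L)/\ell)$ vanishes for all $K$ and all $k<|K|$.
\end{lemma}
\begin{proof}
By Shapiro's lemma, there is a spectral sequence converging to $H_*(\Gamma_K;C_K(\Gamma,L))$ whose $b$-th row on the first page is $\Tot_KH_b(\Gamma_J,L_J)$. These groups are finitely generated. By the universal coefficient theorem, it suffices to prove the vanishing after tensoring with $\QQ$. By (N2), the row then becomes $\Tot_KH_b(\fn_J,M_J)$.

Grade $\fn$ by $\mathbb N^\Pi$, using the negatives of its relative roots. Let $M^\gamma$ be obtained by applying to $M_\emptyset$ the part of degree $\gamma$ of the enveloping algebra of $\fn$. Highest weight theory shows that $M_J$ is the direct sum of the $M^\gamma$ with $\mathrm{supp}(\gamma)\subseteq J$. The analogous statement holds for $\fn_J$, and hence for the Chevalley--Eilenberg complexes. Thus
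\[H_b(\fn_J,M_J)=\bigoplus_{\mathrm{supp}(\gamma)\subseteq J}H_b(\fn,M)^\gamma .\]
The $\gamma$-part of the $b$-th row is therefore acyclic unless $\mathrm{supp}(\gamma)=K$.

Extend the scalars to $\overline\QQ$ and consider an irreducible summand of $M$, of highest weight $\lambda$. By Kostant's theorem \cite{K}, its $b$-th $\fn$-homology is a sum of irreducible modules for $P^+\cap P^-$, with highest weights $w\cdot\lambda=w(\lambda+\rho)-\rho$, where $w$ has length $b$ in the absolute Weyl group. The difference $\lambda-w\cdot\lambda$ involves at most $b$ absolute simple roots, and each of these restricts to a member of $\Pi$ or to $0$. So $H_b(\fn,M)^\gamma=0$ if $b<|\mathrm{supp}(\gamma)|$. Hence all rows with $b<|K|$ are acyclic.
\end{proof}

The third lemma is a variant of the familiar homological criterion for a lattice of subspaces to be distributive.

\begin{lemma}\label{cube}
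Let $A$ be a cube of vector spaces such that $\Tot_KA$ is $|K|$-connective for every $K$. Then there are vector spaces $A^K$ such that $A$ is isomorphic to the cube $J\mapsto\bigoplus_{K\supseteq J}A^K$, whose maps are the projections.
\end{lemma}
\begin{proof}
Let $A[J,K]$ be the subcomplex of $\Tot_KA$ formed by the terms whose index contains $J$. For $\alpha\in K\setminus J$, the quotient $A[J,K]/A[J\cup\{\alpha\},K]$ is $A[J,K\setminus\{\alpha\}]$ shifted up by one. By induction on $|J|$, the complex $A[J,K]$ is $|K\setminus J|$-connective. Taking $K=\Pi$ we get exact sequences
\[0\longrightarrow A^J\longrightarrow A_J\longrightarrow\bigoplus_{\alpha\notin J}A_{J\cup\{\alpha\}}\longrightarrow\cdots\longrightarrow A_\Pi\longrightarrow0,\]
which define the spaces $A^J$. Choose retractions $A_K\to A^K$. They give a morphism of cubes $A_J\to\bigoplus_{K\supseteq J}A^K$. The second cube has exact sequences of the same form, and the morphism is the identity on their first terms. By descending induction on $J$ and the five lemma, it is an isomorphism.
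\end{proof}

\subsection{End of the proof}

Let $z$ be a cycle of $C_\Pi(N,M)$ of degree $k<n$. It lies in $C_\Pi(\Gamma,M)$ for some lattice $\Gamma$ of $N$.

\subsubsection{A larger lattice}

By (N3), the homology of $C_K(\Gamma)$ is finitely generated over $\ZZ[\Gamma_K]$. By (N1) and Lemma \ref{opp}, its part in degrees less than $|K|$ dies in some larger lattice. Enlarging twice and using the universal coefficient sequence, we obtain a lattice $\Gamma'\supseteq\Gamma$ such that, for every prime $\ell$,
\begin{equation}\label{dies}
H_j(C_K(\Gamma)/\ell)\longrightarrow H_j(C_K(\Gamma')/\ell)\quad\text{is zero for all $K$ and all $j<|K|$.}
\end{equation}
Choose a $\Gamma'$-invariant full $\ZZ$-lattice $L$ in $M$, scaled so that $z\in C_\Pi(\Gamma,L)$. We shall prove that a non-zero multiple of $z$ bounds in $C_\Pi(\Gamma',L)$.

Call a prime $\ell$ \emph{good} if it divides none of the indices $[\Gamma'_J:\Gamma_J]$ and satisfies the conclusion of Lemma \ref{kos} for $(\Gamma',L)$. Almost all primes are good.

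\subsubsection{Separating the two parts}

Let $\ell$ be good. Let $P$ be the pro-$\ell$ completion of $\Gamma'$, and let $Q$ be a finite quotient of $\Gamma'$ of order prime to $\ell$. Put $\Lambda=\FF_\ell[[P]]\otimes\FF_\ell[Q]$. We claim that
\begin{equation}\label{claim}
1\otimes z\ \text{ is a boundary in }\ \Lambda\otimes_{\Gamma'}C_\Pi(\Gamma',L).
\end{equation}

Since $\ell$ is good, $\Gamma_J$ and $\Gamma'_J$ have the same closure $P_J$ in $P$. Let $Q_J\leq Q'_J$ be their images in $Q$. By coprimality, their closures in $P\times Q$ are $P_J\times Q_J$ and $P_J\times Q'_J$. The action of $\Gamma'$ on $L/\ell$ is unipotent, so it factors through $P$. A tensor product over one of these finitely generated groups is the quotient of a compact module by a closed submodule, so it depends only on the closure of the group. We obtain
\begin{equation}\label{sep}
\Lambda\otimes_{\Gamma_J}L_J=A_J\otimes\FF_\ell[Q/Q_J],\qquad\Lambda\otimes_{\Gamma'_J}L_J=A_J\otimes\FF_\ell[Q/Q'_J],
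\end{equation}
with the same cube $A_J=\FF_\ell[[P]]\otimes_{\Gamma'_J}L_J$ in both formulas.

The cube $A$ satisfies the hypothesis of Lemma \ref{cube}. To see this, resolve $C_K(\Gamma',L)/\ell$ by a complex of finitely generated free $\FF_\ell[\Gamma'_K]$-modules in non-negative degrees. Tensor it with the local ring $\FF_\ell[[P]]$. By the flatness in (N4), the result is quasi-isomorphic to $\Tot_KA$. Its reduction modulo the maximal ideal is $|K|$-connective by Lemma \ref{kos}. Nakayama's lemma shows that $\Tot_KA$ is $|K|$-connective.

Put $E_K=\Tot_K\FF_\ell[Q/Q_J]$ and $E'_K=\Tot_K\FF_\ell[Q/Q'_J]$. By \eqref{sep} and Lemma \ref{cube}, the map
\begin{equation}\label{big}
\Lambda\otimes_\Gamma C_\Pi(\Gamma,L)\longrightarrow\Lambda\otimes_{\Gamma'}C_\Pi(\Gamma',L)
\end{equation}
is the direct sum over $K$ of the maps $A^K\otimes E_K\to A^K\otimes E'_K$, each shifted up by $n-|K|$.

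Now apply \eqref{sep} to the trivial module $\ZZ$ in place of $L$. The cube $A$ becomes $J\mapsto\FF_\ell[[P/P_J]]$. The base points and the augmentations exhibit the constant cube $\FF_\ell$ as a direct summand of it. Hence $E_K\to E'_K$ is a direct summand of the map
\[\Lambda\otimes_{\Gamma_K}C_K(\Gamma)\longrightarrow\Lambda\otimes_{\Gamma'_K}C_K(\Gamma').\]
By \eqref{dies} and the flatness of $\Lambda$, this map is zero on homology in degrees less than $|K|$. So \eqref{big} is zero on homology in degrees less than $n$, which proves \eqref{claim}.

\subsubsection{Back to characteristic zero}

Let $X$ be the group of $k$-chains of $C_\Pi(\Gamma',L)$ modulo boundaries, and let $x\in X$ be the class of $z$. The $\ZZ[\Gamma']$-module $X$ is finitely generated.

Let $\ell$ be good and let $X_1$ be a finite quotient module of $X/\ell X$. The group $\Gamma'$ acts on $X_1$ through a finite nilpotent group, which is the product of an $\ell$-group and a group $Q$ of order prime to $\ell$. So $X_1$ is a module over the corresponding ring $\Lambda$, and $X\to X_1$ factors through $\Lambda\otimes_{\Gamma'}X$. By \eqref{claim}, the image of $x$ in $X_1$ is zero. The first part of (N5) now gives $x\in\ell X$.

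This holds for almost all $\ell$. By the second part of (N5), $x$ has finite order. Thus a non-zero multiple of $z$ is a boundary, and so $z$ itself bounds in the complex of $\QQ$-spaces $C_\Pi(N,M)$. The proof of Theorem \ref{mainQ} is complete. \qed

\appendix

\section{Nilpotent groups}\label{nil}

Let $N$ be the group of rational points of a unipotent $\QQ$-group, with Lie algebra $\fn$, and let $M$ be a finite-dimensional rational module. By a \emph{lattice} in $N$ we mean a finitely generated Zariski dense subgroup. We have used the following classical results. For the first two, which go back to Mal'cev and Nomizu, see \cite[Chp. II and VII]{Ra}.

\begin{itemize}
\item[(N1)] The group $N$ is the directed union of its lattices, and any two of them are commensurable. A lattice meets every algebraic $\QQ$-subgroup in a lattice of that subgroup. It preserves some full $\ZZ$-lattice in $M$.

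\item[(N2)] For a lattice $\Gamma$ there is a natural isomorphism $H_*(\Gamma,M)\cong H_*(\fn,M)$.
\end{itemize}

In the remaining statements, $\Gamma$ is any finitely generated nilpotent group.

\begin{itemize}
\item[(N3)] The ring $\ZZ[\Gamma]$ is noetherian \cite[Chp. 10]{Pa}.

\item[(N4)] The augmentation ideal of $\FF_\ell[\Gamma]$ has the Artin--Rees property \cite[Chp. 11]{Pa}. Consequently, if $P$ is the pro-$\ell$ completion of $\Gamma$, then $\FF_\ell[[P]]$ is flat over $\FF_\ell[\Gamma]$. If $Q=\Gamma/\Gamma_0$ is finite of order prime to $\ell$, then $P$ is also the pro-$\ell$ completion of $\Gamma_0$. So $\FF_\ell[[P]]\otimes\FF_\ell[Q]=\FF_\ell[[P]]\otimes_{\Gamma_0}\FF_\ell[\Gamma]$ is flat over $\FF_\ell[\Gamma]$ too. Both rings are then flat over the group algebra of every subgroup of $\Gamma$.

\item[(N5)] (P. Hall \cite{H}.) Finitely generated abelian-by-nilpotent groups are residually finite. In particular, the submodules of finite index of a finitely generated $\ZZ[\Gamma]$-module intersect in $0$. Moreover, for every finitely generated $\ZZ[\Gamma]$-module $X$ there is a positive integer $m$ such that $X\otimes\ZZ[1/m]$ is free over $\ZZ[1/m]$.
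\end{itemize}

\end{document}
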